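# Short proofs that positive entropy does not force asymptotic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch answered a question of Chung and Li by constructing an expansive homeomorphism with positive entropy and no off-diagonal asymptotic pair. We give a half-page proof, based on the fact that two different orderings of a finite set differ in at least two places. A second argument, with no entropy estimate, extends the result from residually finite amenable groups to all countably infinite amenable groups. We also give short proofs of the companion theorems on algebraic actions and pseudo-orbit tracing.

## 1. Introduction

Let a countable group Γ act by homeomorphisms on a compact metric space $(X,d)$. A pair $(x,y)$ is *asymptotic* if $d(gx,gy)\to0$ as $g$ leaves every finite set, and *off-diagonal* if $x\ne y$. The action is *expansive* if there is $c>0$ such that $\sup_g d(gx,gy)>c$ whenever $x\neq y$.

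For a finite alphabet $A$, let Γ act on $A^\Gamma$ by $(gx)(h)=x(hg)$. A *subshift* is a nonempty closed invariant subset of $A^\Gamma$. Subshifts are compact, metrizable, totally disconnected and expansive. Two points of a subshift are asymptotic exactly when they differ at finitely many sites. For amenable Γ, the entropy $h(X)$ of a subshift is the exponential growth rate of its number of patterns on Følner sets. Logarithms are natural.

### Previous results

Chung and Li [CL] asked whether every expansive action of an amenable group with positive entropy has an off-diagonal asymptotic pair. The answer is yes for $\mathbb Z^d$-shifts of finite type [S], for algebraic actions of $\mathbb Z^d$ [LS] and of polycyclic-by-finite groups [CL], and for actions with the strong topological Markov property [BGL]. Meyerovitch showed that in general it is no.

**Theorem 1** ([M, Theorem 1.3]). *There is an expansive homeomorphism of a totally disconnected compact metrizable space with positive topological entropy and no off-diagonal asymptotic pair.*

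The construction in [M, §5] is the simplest earlier proof that I know, and it covers all countably infinite residually finite amenable groups. It builds a hierarchy of blocks with markers and checksums modulo 3, chooses the value of each checksum by pigeonhole, and requires sufficiently fast-growing scales. Its verification takes seven lemmas.

### What is new

Section 2 proves Theorem 1 with a single recursion. There are no checksums, no pigeonhole selections and no scales to choose. Concatenating words in all possible orders is Grillenberger's device for building strictly ergodic systems of positive entropy [G], and reserving one word as a marker is as in [M]. The new observation is that this recursion doubles the minimum Hamming distance at every step, which excludes asymptotic pairs.

Section 3 is independent of Section 2. It recovers the group version in [M] and removes the assumption of residual finiteness. To my knowledge the following statement is new.

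**Theorem 2.** *Over any countably infinite group, every subshift is a factor of a subshift with no off-diagonal asymptotic pair. In particular, every countably infinite amenable group has a subshift with positive entropy and no off-diagonal asymptotic pair.*

Sections 4 and 5 prove the other three theorems in the introduction of [M]. For the algebraic example, counting equations replaces an explicit extension formula. For pseudo-orbit tracing of principal actions, one linear correction replaces the lemmas on compatible lifts. The last theorem already had a short proof, which I include for completeness without claiming an improvement.

The proofs of Theorems 1 and 2 use no result from the cited papers.

## 2. Proof of Theorem 1

Let $W_0=\{0,1,\dots,9\}$. Given a set $W_n$ of words of equal length, let $u_n$ be its lexicographically first word, and put

$$W_{n+1}=\{\text{concatenations of all the words of }W_n,\text{ each used exactly once, with }u_n\text{ first}\}.$$

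If $W_n$ consists of $N_n$ words of length $\ell_n$, then $N_{n+1}=(N_n-1)!$ and $\ell_{n+1}=N_n\ell_n$. Hence $N_n\ge10$ and $\ell_n\ge10^n$.

Let $X_n$ be the set of bi-infinite sequences that can be cut into words of $W_n$. These are decreasing subshifts, so $X=\bigcap_nX_n$ is a subshift.

**Positive entropy.** Every point of $X$ contains a word of $W_{n+1}$, hence all $N_n$ words of $W_n$. From $N!\ge(N/e)^N$ and $N\le e^N$ we get $(N-1)!\ge(N/e^2)^N$. Therefore

$$\frac{\log N_{n+1}}{\ell_{n+1}}\ge\frac{\log N_n}{\ell_n}-\frac{2}{10^n},
\qquad\text{so}\qquad
h(X)\ge\inf_n\frac{\log N_n}{\ell_n}\ge\log10-\frac{20}{9}>0.$$

**No asymptotic pairs.** Two different orderings of $W_n$ differ in at least two positions. By induction, *distinct words of $W_n$ differ in at least $2^n$ letters.*

Let $x,y\in X$ differ at finitely many sites. We claim that any cuttings of $x$ and of $y$ into words of $W_n$ have the same cut points. This is clear for $n=0$. Cuttings into words of $W_{n+1}$ refine to cuttings into words of $W_n$, which are aligned by induction. In each sequence the coarser cuts lie exactly at the starts of the pieces equal to $u_n$. So they coincide far to the right, where $x$ and $y$ agree. Being evenly spaced, they coincide everywhere. This proves the claim.

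If $x\ne y$, then for every $n$ two aligned words of $W_n$ in $x$ and $y$ are distinct. Thus $x$ and $y$ differ in at least $2^n$ sites for every $n$, a contradiction. ∎

## 3. Proof of Theorem 2

We leave the given subshift untouched and store checksums for it in an extra layer. Checksums are the tool used in [M]. Storing them, rather than prescribing their values, removes the need to estimate a loss of entropy.

An auxiliary subshift will say where the checksums go. The next lemma is a weak form of a theorem of Gao, Jackson and Seward [GJS]. Its direct proof combines an observation of Jeandel [J, Proposition 3.2] with a standard Toeplitz construction.

**Lemma.** *Every countably infinite group Γ has an infinite minimal subshift.*

*Proof.* It suffices to find a subshift with no finite orbit and pass to a minimal subsystem.

Suppose some $s\ne1$ lies in every subgroup of finite index. Take all $z\in\{0,1,2\}^\Gamma$ with $z(sg)\ne z(g)$ for every $g$. Such points exist because graphs of degree at most 2 are 3-colourable. None is fixed by $s$, so none has a finite orbit.

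Otherwise there are subgroups $\Gamma=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ of finite index. Take all $z\in\{0,1\}^\Gamma$ for which there are right cosets $C_n$ of $\Gamma_n$, with $C_0\supset C_1\supset\cdots$, such that $z=n\bmod 2$ on $C_n\setminus C_{n+1}$. This set is nonempty and invariant. It is closed by a diagonal argument, since each $C_n$ has finitely many possible values. Moreover, $C_n$ is the only right coset of $\Gamma_n$ on which $z$ is nonconstant. So the orbit of $z$ has at least $[\Gamma:\Gamma_n]$ points for every $n$. ∎

Let $Y$ be the given subshift and let $Z$ be an infinite minimal subshift. Regard $Y\times Z$ as a subshift of $A^\Gamma$, and identify the alphabet $A$ with a finite cyclic group.

Choose nonempty finite sets $B_1\subset B_2\subset\cdots$ with union Γ, and put $r_n=|B_n|^2$. Level $n$ of the construction will detect changes inside $B_n$.

**Storage sites.** The space $Z$ has no isolated points, so it contains pairwise disjoint nonempty clopen sets $V_{n,j}$, for $n\ge1$ and $1\le j\le2r_n$. Fix $z_0\in Z$. By minimality, choose $p_{n,j}\in\Gamma$ with $p_{n,j}z_0\in V_{n,j}$. The clopen set

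$$U_n=\bigcap_jp_{n,j}^{-1}V_{n,j}$$

contains $z_0$. Given $u=(y,z)\in Y\times Z$, call $g\in\Gamma$ an *$n$-anchor* if $gz\in U_n$, and call the sites $p_{n,j}g$ its *$n$-slots*. Different triples $(n,j,g)$ give different slots, because $p_{n,j}gz\in V_{n,j}$.

Choose a finite set $D_n$ containing all the $p_{n,j}$ and the coordinates that determine membership in $U_n$. Every $z\in Z$ has $gz\in U_n$ for infinitely many $g$, since its orbit is dense and $Z$ has no isolated points. By compactness there is a finite set $K_n$ such that

$$\text{every }u\text{ has an }n\text{-anchor }g\in K_n\text{ with }D_ng\cap B_n=\varnothing.\tag{1}$$

**Checksums.** Colour the finite set $B_nK_n^{-1}$ with $r_n$ colours so that each $B_ng^{-1}$, $g\in K_n$, has no repeated colour. Greedy colouring works, since $t$ conflicts only with the other elements of $B_nB_n^{-1}t$. For $w\in A^\Gamma$ and $g\in\Gamma$, put

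$$c_n(w,g)=\Big(\sum_{t\text{ of colour }i}w(tg)\Big)_{1\le i\le r_n}\in A^{r_n}.$$

For $g\in K_n$, each site of $B_n$ occurs in one of these sums, and no sum contains two such sites. Hence

$$g\in K_n,\quad w=w'\text{ off }B_n,\quad c_n(w,g)=c_n(w',g)\quad\Longrightarrow\quad w=w'.\tag{2}$$

**The subshift.** Given $u\in Y\times Z$ and $v\in A^\Gamma$, let $v^{(n)}$ be $v$ with all slots of levels $1,\dots,n$ reset to $0$. In particular $v^{(0)}=v$. Let $X$ be the set of pairs $(u,v)$ satisfying, for every $n\geq 1$, the rule

$$\big(v(p_{n,j}g)\big)_{1\le j\le2r_n}=\big(c_n(u,g),\,c_n(v^{(n)},g)\big)\quad\text{for every }n\text{-anchor }g.\tag{$R_n$}$$

Each rule is local and shift-invariant, so $X$ is closed and invariant. Rule $(R_n)$ says exactly how to obtain $v^{(n-1)}$ from $u$ and $v^{(n)}$ by filling the $n$-slots.

**$X$ projects onto $Y$.** Fix $u$ and $N$. Starting from $v^{(N)}=0$, fill the slots of levels $N,N-1,\dots,1$ in that order. The resulting $v$ satisfies $(R_1),\dots,(R_N)$. By compactness, some $v$ satisfies all the rules.

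**No asymptotic pairs.** Suppose $(u,v),(u',v')\in X$ agree off $B_n$. Choose an $n$-anchor $g$ of $u$ as in (1). Since $D_ng$ misses $B_n$, it is also an $n$-anchor of $u'$, and $v,v'$ agree on its slots. Thus

$$c_n(u,g)=c_n(u',g),\qquad c_n(v^{(n)},g)=c_n(v'^{(n)},g).$$

The first equality and (2) give $u=u'$. The two points therefore have the same slots, so $v^{(n)}$ and $v'^{(n)}$ agree off $B_n$. The second equality and (2) give $v^{(n)}=v'^{(n)}$. Rules $(R_n),\dots,(R_1)$ now give $v=v'$.

Finally, if Γ is amenable, take $Y=\{0,1\}^\Gamma$. Then $h(X)\ge h(Y)=\log2$. ∎

## 4. The algebraic example

**Theorem 3** ([M, Theorem 1.2]). *The group $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ acts faithfully and expansively by automorphisms on a totally disconnected compact abelian group, with positive entropy and no off-diagonal asymptotic pair.*

*Proof.* We use Meyerovitch's example. Write $\Gamma=\bigoplus_{n\ge1}\Gamma_n$ with $|\Gamma_n|=2^{n+1}$. The finite subgroups $H_N=\Gamma_1\oplus\dots\oplus\Gamma_N$ form a Følner sequence. Let $X\subset\mathbb F_2^\Gamma$ consist of the functions that sum to zero on every coset of every $\Gamma_n$. It is both a subshift and a subgroup.

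Suppose $x\in X$ is supported in $H_N$. A coset of $\Gamma_{N+1}$ meets $H_N$ at most once, so $x=0$. Applied to differences, this excludes off-diagonal asymptotic pairs.

The cosets of $\Gamma_1,\dots,\Gamma_N$ inside $H_N$ impose at most $|H_N|\sum_n2^{-n-1}=|H_N|/2$ homogeneous linear equations on $\mathbb F_2^{H_N}$. So there are at least $2^{|H_N|/2}$ solutions. Composing a solution with the projection $\Gamma\to H_N$ gives a point of $X$, because for $n>N$ it is constant on each coset of $\Gamma_n$, and these cosets have even size. Hence $h(X)\ge\frac12\log2$.

For faithfulness, note that every homomorphism $\chi:\Gamma\to\mathbb F_2$ lies in $X$. Indeed, it equals 1 on none, half or all of each coset of $\Gamma_n$, and 4 divides $|\Gamma_n|$. Given $g\ne0$, choose $\chi$ with $\chi(g)=1$. Then $g\chi\ne\chi$. ∎

## 5. Pseudo-orbit tracing

An *$(S,\delta)$ pseudo-orbit* is a family $(x_g)_{g\in\Gamma}$ in $X$ with $d(sx_g,x_{sg})<\delta$ for all $s\in S$ and $g\in\Gamma$. An action has the *pseudo-orbit tracing property* if for each $\varepsilon>0$ there are a finite set $S$ and $\delta>0$ such that every $(S,\delta)$ pseudo-orbit admits a point $x$ with $d(gx,x_g)<\varepsilon$ for all $g$.

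Let $\mathbb T=\mathbb R/\mathbb Z$. For $P=\sum_sP_ss\in M_k(\mathbb Z\Gamma)$, put

$$(P*x)(g)=\sum_sP_s\,x(s^{-1}g),\qquad X_P=\{x\in(\mathbb T^k)^\Gamma:P*x=0\}.$$

After the reindexing $g\mapsto g^{-1}$, this is the usual dual action of $(\mathbb Z\Gamma)^k/(\mathbb Z\Gamma)^kP$. For $k=1$ it is called *principal*. A principal action is expansive if and only if $P$ is invertible in $\ell^1(\Gamma)$ [DS, Theorem 3.2]. This fact is used only to deduce the last sentence of the next theorem.

**Theorem 4** ([M, Theorems 3.4 and 1.5]). *Let Γ be countable and let $P\in M_k(\mathbb Z\Gamma)$ be invertible in $M_k(\ell^1(\Gamma))$. Then $X_P$ is expansive and has the pseudo-orbit tracing property. In particular, every expansive principal algebraic action has this property.*

*Proof.* As in the classical argument for hyperbolic toral automorphisms, we lift only the error. Let $Q=P^{-1}$. Write $\|\cdot\|$ for the sum of the absolute values of all coefficients. Write $|\cdot|$ for the maximum norm on $\mathbb R^k$ and for the induced distance to $0$ in $\mathbb T^k$.

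Suppose $x\in X_P$ and $\sup_g|x(g)|<1/\|P\|$. Let $\tilde x$ be a coordinatewise smallest real lift. Then $P*\tilde x$ is integer-valued and has norm less than 1, so it vanishes. Thus $\tilde x=Q*P*\tilde x=0$. This proves expansiveness.

Given $\varepsilon>0$, choose a finite set $S\supset(\operatorname{supp}P)^{-1}$ and $\eta>0$ such that $\max_{s\in S}|x(s)-y(s)|\le\eta$ implies $d(x,y)<\varepsilon$. Put $\theta=\eta/(1+\|Q\|\|P\|)$. Choose $\delta>0$ such that $d(x,y)<\delta$ implies $|x(1)-y(1)|\le\theta$.

For an $(S,\delta)$ pseudo-orbit $(x_g)$, define $u(g)=x_g(1)$. Then

$$|u(sg)-x_g(s)|\le\theta\qquad(s\in S,\ g\in\Gamma).$$

Since $(P*x_g)(1)=0$, it follows that $|(P*u)(g)|\le\|P\|\theta$ for all $g$. Lift $P*u$ to a function $e:\Gamma\to\mathbb R^k$ with the same bound, and put

$$x=u-(Q*e\bmod\mathbb Z^k).$$

Then $P*x=0$. For $s\in S$ we have $|x(sg)-x_g(s)|\le\theta+\|Q\|\|P\|\theta=\eta$. Hence $d(gx,x_g)<\varepsilon$ for all $g$. ∎

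**Theorem 5** ([M, Theorem 1.4]). *An expansive action of a countable amenable group on a compact metrizable space, with positive entropy and the pseudo-orbit tracing property, has an off-diagonal asymptotic pair.*

*Proof* (following [S] and [M]). Let $c$ be an expansive constant and $(F_n)$ a left Følner sequence. Positive entropy gives $0<\varepsilon\le c$ and $a>0$ with the following property: for infinitely many $n$, there are at least $e^{a|F_n|}$ points whose orbits are pairwise more than $2\varepsilon$ apart somewhere on $F_n$. Choose $S,\delta$ for this $\varepsilon$, and partition $X$ into $m$ sets of diameter less than $\delta$.

The set $E_n=\bigcup_{s\in S}(sF_n\triangle F_n)$ has size $o(|F_n|)$, so eventually $m^{|E_n|}<e^{a|F_n|}$. Thus for some $n$, two of the separated points $x,x'$ have orbits within $\delta$ of each other throughout $E_n$. The family equal to $gx'$ on $F_n$ and to $gx$ elsewhere is then an $(S,\delta)$ pseudo-orbit. Let $y$ trace it. Separation gives $y\ne x$, and $d(gx,gy)<c$ for $g\notin F_n$.

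Any limit $(p,q)$ of $(g_ix,g_iy)$ along distinct $g_i$ satisfies $d(hp,hq)\le c$ for all $h$, so $p=q$. By compactness, $(x,y)$ is asymptotic. ∎

## References

[BGL] S. Barbieri, F. García-Ramos and H. Li, *Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group*, Adv. Math. 397 (2022); arXiv:1911.00785.

[CL] N.-P. Chung and H. Li, *Homoclinic groups, IE groups, and expansive algebraic actions*, Invent. Math. 199 (2015), 805–858.

[DS] C. Deninger and K. Schmidt, *Expansive algebraic actions of discrete residually finite amenable groups and their entropy*, Ergodic Theory Dynam. Systems 27 (2007), 769–786.

[G] C. Grillenberger, *Constructions of strictly ergodic systems I. Given entropy*, Z. Wahrsch. Verw. Gebiete 25 (1973), 323–334.

[GJS] S. Gao, S. Jackson and B. Seward, *A coloring property for countable groups*, Math. Proc. Cambridge Philos. Soc. 147 (2009), 579–592.

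[J] E. Jeandel, *Translation-like actions and aperiodic subshifts on groups*, arXiv:1508.06419.

[LS] D. Lind and K. Schmidt, *Homoclinic points of algebraic $\mathbb Z^d$-actions*, J. Amer. Math. Soc. 12 (1999), 953–980.

[M] T. Meyerovitch, *Pseudo-orbit tracing and algebraic actions of countable amenable groups*, Ergodic Theory Dynam. Systems 39 (2019). Numbering follows arXiv:1701.01318.

[S] K. Schmidt, *The cohomology of higher-dimensional shifts of finite type*, Pacific J. Math. 170 (1995), 237–269.
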